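\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Maximal antichains of subspaces]{On the least LYM weight of a maximal antichain of subspaces}
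\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the least LYM weight of a maximal antichain in the lattice of subspaces of $\F_q^n$. The formula has relative error at most $7q^{-\lfloor (n+1)/4\rfloor}$ for every $q$ and every $n\geq 3$, and it remains valid when the antichain condition is dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Antichains of subspaces}
Let $q$ be a prime power and let $V=\F_q^n$. We write $\gb{n}{k}$ for the number of $k$-dimensional subspaces of $V$. The \emph{LYM weight} of a family $\cF$ of subspaces is
\[
w(\cF):=\sum_{A\in\cF}\gb{n}{\dim A}^{-1}.
\]
If $\cF$ is an antichain under inclusion, then $w(\cF)$ is the probability that a random complete flag contains a member of $\cF$. This gives the LYM inequality $w(\cF)\leq 1$; see \cite{Engel}. Our main result, Theorem~\ref{thm:main}, concerns the opposite extreme: how small the weight can be when no subspace can be added to the antichain.

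\subsection{Maximal antichains of small weight}
Call $\cF$ \emph{dominating} if every subspace of $V$ contains, or is contained in, a member of $\cF$. The maximal antichains are exactly the dominating antichains. Set
\begin{align*}
L_q(n)&:=\min\{w(\cF)\mid \cF\text{ is a maximal antichain}\},\\
D_q(n)&:=\min\{w(\cF)\mid \cF\text{ is dominating}\},
\end{align*}
so that $D_q(n)\leq L_q(n)$.

The corresponding problem for subsets of an $n$-element set is studied in \cite{MA26}. There the least weight of a maximal antichain is placed between $2^{-n/2+o(n)}$ and $(4/5)^{n+o(n)}$. That paper asks whether the antichain condition forces a larger exponential rate than the covering condition alone, and whether the rate exists at all.

We answer both questions for the lattice of subspaces, in the strong form of an asymptotic formula. The Boolean questions themselves are not treated here. We know of no earlier statement of the subspace problem for general $n$.

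\subsection{Statement of the main result}
Throughout the paper $n\geq 3$, and
\[
r:=\lceil n/2\rceil,\qquad r':=\lfloor n/2\rfloor,\qquad m_0:=\lfloor r/2\rfloor=\lfloor (n+1)/4\rfloor .
\]

\begin{definition}
The \emph{depth} of a subspace $A\subseteq V$ is $\depth(A):=\min\{\dim A,\,n-\dim A\}$. For $0\leq j\leq r'$, put
\[
\kappa_j:=\frac12\left(\gb{r}{j}+\gb{r'}{j}\right).
\]
\end{definition}

\begin{thm}\label{thm:main}
For every prime power $q$ and every $n\geq 3$,
\begin{equation}\label{eqn:main}
\frac{1}{\kappa_{m_0}}\ \leq\ D_q(n)\ \leq\ L_q(n)\ \leq\ \frac{1+7q^{-m_0}}{\kappa_{m_0}}.
\end{equation}
More generally, the following hold for each $m$ with $1\leq m\leq m_0$.
\begin{enumerate}
\item[(a)] A dominating family whose members all have depth at most $m$ has weight at least $1/\kappa_m$.
\item[(b)] There is a maximal antichain whose members all have depth at most $m$ and whose weight is at most $(1+7q^{-m})/\kappa_m$.
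\end{enumerate}
\end{thm}

The bounds in \eqref{eqn:main} are close even for the smallest field. For $q=2$ and $n=40$ they differ by less than $0.7$ percent. In closed form the result reads as follows.

\begin{cor}\label{cor:asymp}
Let $c_n=1$ for even $n$ and $c_n=2$ for odd $n$. Then
\[
L_q(n)=\bigl(1+O(q^{-m_0})\bigr)\; c_n\; q^{-\lfloor r^2/4\rfloor}\prod_{i\geq 1}(1-q^{-i}),
\]
with an absolute implied constant, and the same formula holds for $D_q(n)$. In particular, for fixed $q$,
\[
\lim_{n\to\infty}L_q(n)^{1/n^2}=q^{-1/16}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{L_q(n)}{D_q(n)}=1 .
\]
\end{cor}

\begin{example}\label{ex:plane}
Let $n=3$, so that the proper nonzero subspaces are the points and lines of a projective plane. Fix a point $p$ on a line $\ell$. The $q$ points of $\ell$ other than $p$, together with the $q$ lines through $p$ other than $\ell$, form a maximal antichain.

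It is known that no smaller set of points and lines is dominating; see \cite{HN}. Indeed, by duality we may assume that a smaller set has at most $q-1$ lines. These cover at most $q^2-q+1$ points, and the remaining points, at least $2q$ in number, would all have to belong to the set. A family containing $0$ or $V$ has weight at least $1$. Hence
\[
L_q(3)=\frac{2q}{q^2+q+1}=\left(1+\frac{q-1}{q^2+q+1}\right)\frac{1}{\kappa_1}.
\]
So for $n=3$ the error term in \eqref{eqn:main} has the correct order.
\end{example}

\subsection{Nearly extremal families}
A subspace of dimension $r$ or $r'$ will be called a \emph{middle subspace}. The next theorem says that a family of nearly least weight is an almost perfect covering of the middle subspaces, with its weight concentrated in dimensions close to $n/4$ and $3n/4$.

\begin{thm}\label{thm:structure}
Let $\cF$ be a dominating family with $w(\cF)\leq(1+\delta)/\kappa_{m_0}$.
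\begin{enumerate}
\item[(a)] The proportion of middle subspaces that are comparable with exactly one member of $\cF$ is at least $1-\delta$.
\item[(b)] The members of $\cF$ whose depth is neither $\lfloor r/2\rfloor$ nor $\lceil r/2\rceil$ have total weight at most $4\delta/\kappa_{m_0}$.
\end{enumerate}
In particular, both statements hold with $\delta=7q^{-m_0}$ for every maximal antichain of least weight.
\end{thm}

\subsection{About the proofs}
The lower bound is a count of middle subspaces, carried out in Section~\ref{sec:middle}. The difficulty lies in the upper bound. A family of subspaces of dimension about $n/4$, chosen at random with the weight suggested by the count, need not dominate anything like the whole lattice. Completing it to a maximal antichain gives no control over the weight that is added.

We therefore construct the small and the large members together. Let $K$ be the extension of $\F_q$ of degree $m$. Each vector of $K^n$ has a \emph{support}, which is a subspace of $V$ of dimension at most $m$. The small members are supports of points of an affine subspace of $K^n$. The large members are orthogonal complements of supports of points of the polar affine subspace. In Section~\ref{sec:flats} we show by linear duality that the result is always a maximal antichain. In Section~\ref{sec:proof} we average its weight over $\GL_n(K)$ and deduce the theorems. The degree of $K$ plays two roles: it fixes the dimension of a typical member, and it makes the error as small as $O(1/|K|)$.

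\subsection{Connections with other work}
The Boolean problem of \cite{MA26} is the closest earlier work, and the case $n=3$ is the domination problem for Desarguesian projective planes \cite{HN}.

The duality in Section~\ref{sec:flats} is classical for sets. It is the duality between the circuits and cocircuits through a fixed element of a representable matroid, which goes back to Lehman's ports \cite{Lehman}. It is an instance of blocking duality \cite{EF}, and it also underlies monotone span programs \cite{KW}. Supports of vectors over an extension field come from the theory of rank-metric codes \cite{Delsarte,Gabidulin} and of $q$-matroids \cite{JP}. Ports in the lattice of subspaces have been considered in connection with secret sharing \cite{DBFH}. What is new here is that these objects give maximal antichains of asymptotically least weight.

Efficient coverings of a \emph{single} level of the lattice by another are studied as $q$-analogues of covering and Tur\'an designs \cite{EV,BE}. A maximal antichain has to cover all levels at once, with no containment between its members. The proofs below do not use any result of the papers just cited.

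\section{Counting middle subspaces}\label{sec:middle}

\subsection{Gaussian coefficients}
Counting ordered bases gives
\begin{equation}\label{eqn:gauss}
\gb{t}{j}=\frac{1}{g_j}\prod_{i=0}^{j-1}(q^t-q^i),
\qquad\text{where}\quad g_j:=\prod_{i=0}^{j-1}(q^j-q^i).
\end{equation}
For $1\leq j\leq t$ it follows that
\begin{equation}\label{eqn:ratio1}
\gb{t}{j-1}\Big/\gb{t}{j}=\frac{q^j-1}{q^{t-j+1}-1}
\end{equation}
and
\begin{equation}\label{eqn:ratio2}
\gb{t-1}{j}\Big/\gb{t}{j}=\frac{q^{t-j}-1}{q^t-1}<q^{-j}.
\end{equation}

\begin{lemma}\label{lem:kappa}
The numbers $\kappa_0,\dots,\kappa_{r'}$ have the following properties.
\begin{enumerate}
\item $\kappa_0\leq\kappa_1\leq\dots\leq\kappa_{m_0}$, and $\kappa_j\leq\kappa_{m_0}$ for all $j$.
\item If $j\notin\{\lfloor r/2\rfloor,\lceil r/2\rceil\}$, then $\kappa_j\leq\frac34\kappa_{m_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $j\mapsto\gb{t}{j}$ is symmetric about $t/2$. By \eqref{eqn:ratio1} it is unimodal, with its maximum at $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$. We have $m_0=\lfloor r/2\rfloor=\lceil (r-1)/2\rceil$ and $r'\in\{r-1,r\}$. So $\gb{r}{j}$ and $\gb{r'}{j}$ are both nondecreasing for $j\leq m_0$, and both are largest at $j=m_0$. This proves (1).

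Let $j$ be as in (2). Since $r-m_0+1\geq m_0+1$, symmetry and \eqref{eqn:ratio1} give
\[
\gb{r}{j}\leq\gb{r}{m_0-1}\leq\frac12\gb{r}{m_0}.
\]
As $\gb{r'}{j}\leq\gb{r'}{m_0}\leq\gb{r}{m_0}$, we get $\kappa_{m_0}-\kappa_j\geq\frac14\gb{r}{m_0}\geq\frac14\kappa_{m_0}$.
\end{proof}

\subsection{The counting identity}
Equip $V$ with the standard bilinear form $x\cdot y$. The map $A\mapsto A^\perp$ is an inclusion-reversing involution of the lattice, and it preserves depth. For a family $\cF$ and a subspace $X$, let $N_\cF(X)$ be the number of members of $\cF$ that are comparable with $X$.

\begin{lemma}\label{lem:count}
Let $X$ be a uniformly random middle subspace. For every family $\cF$,
\[
\mathbb E\,N_\cF(X)=\sum_{A\in\cF}\kappa_{\depth(A)}\gb{n}{\dim A}^{-1}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\cF=\{A\}$. After replacing $A$ by $A^\perp$ if necessary, we may assume that $j:=\dim A\leq r'$. Then $j=\depth(A)$, and $X$ is comparable with $A$ if and only if $A\subseteq X$.

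A subspace of dimension $t$ contains $\gb{t}{j}$ of the $\gb{n}{j}$ subspaces of dimension $j$, and $\GL(V)$ permutes the latter transitively. So a uniformly random subspace of dimension $t$ contains $A$ with probability $\gb{t}{j}/\gb{n}{j}$. Since $\gb{n}{r}=\gb{n}{r'}$, the lemma follows by averaging over $t=r$ and $t=r'$.
\end{proof}

\section{Polar flats and maximal antichains}\label{sec:flats}

In this section $m\geq 1$ is an integer, $Q:=q^m$ and $K:=\F_Q$. We regard $V$ as a subset of $K^n$ and extend the bilinear form $K$-linearly.

\subsection{Supports}
Fix a basis $\omega_1,\dots,\omega_m$ of $K$ over $\F_q$. Every $x\in K^n$ has a unique expression $x=\omega_1x_1+\dots+\omega_mx_m$ with $x_1,\dots,x_m\in V$.

\begin{definition}
The \emph{support} of $x$ is the subspace $\supp(x)\subseteq V$ spanned over $\F_q$ by $x_1,\dots,x_m$. Its dimension is denoted by $\rk(x)$.
\end{definition}

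Thus $1\leq\rk(x)\leq m$ for $x\neq 0$. For a subspace $X\subseteq V$, let $X_K$ be its $K$-span in $K^n$.

\begin{lemma}\label{lem:supp}
Let $X\subseteq V$ be a subspace of dimension $k$.
\begin{enumerate}
\item A vector $x\in K^n$ lies in $X_K$ if and only if $\supp(x)\subseteq X$.
\item A vector $y\in K^n$ is orthogonal to $X_K$ if and only if $X\subseteq\supp(y)^\perp$.
\item If $k\leq m$, then the number of $x\in K^n$ with $\supp(x)=X$ is
\[
t_k:=\prod_{i=0}^{k-1}(Q-q^i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $X_K=\omega_1X\oplus\dots\oplus\omega_mX$.

For (2), let $v\in X$. Then $y\cdot v=\sum_i\omega_i\,(y_i\cdot v)$, with all $y_i\cdot v$ in $\F_q$. So $y\cdot v=0$ if and only if $v$ is orthogonal to every $y_i$.

The vectors in (3) correspond to the $m$-tuples that span $X$. In a basis of $X$ these are the $k\times m$ matrices over $\F_q$ with linearly independent rows, and there are $t_k$ of them.
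\end{proof}

\subsection{Polar flats}
By a \emph{flat} we mean an affine $K$-subspace of $K^n$ that does not contain $0$. It has the form $\Lambda=e+C$, where $C$ is a linear subspace and $e\notin C$. Its \emph{polar} is
\[
\Lambda^*:=\{y\in K^n\mid y\cdot x=1\text{ for all }x\in\Lambda\}=\{y\in C^\perp\mid y\cdot e=1\}.
\]
Since $e\notin C$, the functional $y\mapsto y\cdot e$ is nonzero on $C^\perp$. Hence, if $\Lambda$ has codimension $s$, then $\Lambda^*$ is a flat of codimension $n+1-s$.

\begin{lemma}\label{lem:alternative}
Let $\Lambda$ be a flat and let $X$ be a subspace of $V$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\supp(x)\subseteq X$ for some $x\in\Lambda$.
\item[(ii)] $X\subseteq\supp(y)^\perp$ for some $y\in\Lambda^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=e+C$. By Lemma~\ref{lem:supp}(1), statement (i) says that $\Lambda$ meets $X_K$, that is, $e\in C+X_K$. This fails if and only if there is a vector $y$ orthogonal to $C+X_K$ with $y\cdot e=1$. Such a vector is the same thing as an element of $\Lambda^*$ orthogonal to $X_K$. By Lemma~\ref{lem:supp}(2), one exists if and only if (ii) holds.
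\end{proof}

\subsection{The antichain of a flat}

\begin{definition}
Let $\cA_\Lambda$ be the set of minimal members of $\{\supp(x)\mid x\in\Lambda\}$, and let $\cB_\Lambda$ be the set of maximal members of $\{\supp(y)^\perp\mid y\in\Lambda^*\}$. Put $\cF_\Lambda:=\cA_\Lambda\cup\cB_\Lambda$.
\end{definition}

\begin{prop}\label{prop:antichain}
Suppose that $2m<n$. For every flat $\Lambda$, the family $\cF_\Lambda$ is a maximal antichain, and all its members have depth at most $m$.
\end{prop}

\begin{proof}
Each of $\cA_\Lambda$ and $\cB_\Lambda$ is an antichain by definition. Let $A\in\cA_\Lambda$ and $B\in\cB_\Lambda$. Then
\[
\dim A\leq m<n-m\leq\dim B .
\]
This gives the bound on the depth, and it shows that $B\not\subseteq A$. If $A\subseteq B$, then $X=A$ satisfies both alternatives of Lemma~\ref{lem:alternative}, which is impossible. So $\cF_\Lambda$ is an antichain.

By the same lemma, every subspace of $V$ contains a member of $\cA_\Lambda$ or is contained in a member of $\cB_\Lambda$. So $\cF_\Lambda$ is dominating.
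\end{proof}

\begin{example}
Take $n=3$ and $m=1$, and let $\Lambda=\{(1,a,0)\mid a\in\F_q\}$. Then $\Lambda^*=\{(1,0,b)\mid b\in\F_q\}$. The family $\cF_\Lambda$ is the antichain of Example~\ref{ex:plane}, with $p=\langle(0,1,0)\rangle$ and $\ell=\langle(0,0,1)\rangle^\perp$.
\end{example}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}\label{sec:proof}

We first estimate the average weight of $\cF_\Lambda$ over the flats of a given codimension. The theorems then follow by comparison with Lemma~\ref{lem:count}.

\subsection{Averaging over flats}
We keep the notation of Section~\ref{sec:flats}. For a flat $\Lambda$ put
\[
\sigma(\Lambda):=\sum_{x\in\Lambda}\gb{n}{\rk(x)}^{-1}.
\]
Because $\gb{n}{k}=\gb{n}{n-k}$, we have
\begin{equation}\label{eqn:sigma}
w(\cF_\Lambda)\leq\sigma(\Lambda)+\sigma(\Lambda^*).
\end{equation}

\begin{lemma}\label{lem:average}
Let $\Lambda$ be a flat of codimension $s\geq m$, and let $g$ be a uniformly random element of $\GL_n(K)$. Then
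\[
\mathbb E\,\sigma(g\Lambda)\leq\Bigl(1+\frac4Q\Bigr)\gb{s}{m}^{-1}.
\]
\end{lemma}

\begin{proof}
The flat $\Lambda$ has $Q^{n-s}$ points. For each of them, $gx$ is uniformly distributed on $K^n\smallsetminus\{0\}$. By Lemma~\ref{lem:supp}(3), there are $\gb{n}{k}t_k$ vectors whose support has dimension $k$. Therefore
\begin{equation}\label{eqn:exact}
\mathbb E\,\sigma(g\Lambda)=\frac{Q^{n-s}}{Q^n-1}\,(t_1+\dots+t_m).
\end{equation}

We claim that $t_1+\dots+t_m\leq(1+4/Q)\,t_m$. This is clear for $m=1$. If $m\geq2$, then $Q\geq4$, and for $1\leq k<m$ we have
\[
\frac{t_k}{t_{k+1}}=\frac{1}{Q-q^k}\leq\frac2Q\leq\frac12 .
\]
So the sum is at most $t_m/(1-2/Q)\leq(1+4/Q)\,t_m$, as claimed.

Finally, $t_m=g_m$, and \eqref{eqn:gauss} gives
\[
t_m\gb{s}{m}=\prod_{i=0}^{m-1}(q^s-q^i)\leq Q^s-1 .
\]
Since $Q^{n-s}(Q^s-1)\leq Q^n-1$, the lemma follows from \eqref{eqn:exact}.
\end{proof}

\begin{prop}\label{prop:exist}
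Suppose that $2m<n$ and $m\leq s\leq n+1-m$. Then there is a maximal antichain $\cF$, with all members of depth at most $m$, such that
\[
w(\cF)\leq\Bigl(1+\frac4Q\Bigr)\left(\gb{s}{m}^{-1}+\gb{n+1-s}{m}^{-1}\right).
\]
\end{prop}

\begin{proof}
Since $1\leq s\leq n$, there is a flat $\Lambda$ of codimension $s$. Let $g\in\GL_n(K)$ be uniformly random. We have $(g\Lambda)^*=(g^{\mathsf T})^{-1}\Lambda^*$, and $(g^{\mathsf T})^{-1}$ is also uniformly distributed.

Apply Lemma~\ref{lem:average} to $\Lambda$ and to $\Lambda^*$, whose codimension is $n+1-s\geq m$. By \eqref{eqn:sigma}, the expected value of $w(\cF_{g\Lambda})$ satisfies the stated bound. Hence so does $w(\cF_{g\Lambda})$ for at least one $g$. The remaining assertions are given by Proposition~\ref{prop:antichain}.
\end{proof}

\subsection{The least weight}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cF$ be dominating. Then $N_\cF(X)\geq1$ for every $X$, so Lemma~\ref{lem:count} gives
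\begin{equation}\label{eqn:dom}
1\leq\sum_{A\in\cF}\kappa_{\depth(A)}\gb{n}{\dim A}^{-1}.
\end{equation}
By Lemma~\ref{lem:kappa}(1), the right side is at most $\kappa_{m_0}w(\cF)$. It is at most $\kappa_mw(\cF)$ if all members of $\cF$ have depth at most $m\leq m_0$. This proves (a) and the first inequality of \eqref{eqn:main}.

For (b), let $1\leq m\leq m_0$ and $Q=q^m$. Then $2m\leq(n+1)/2<n$ and $m\leq r\leq n+1-m$, so Proposition~\ref{prop:exist} applies with $s=r$. We claim that
\begin{equation}\label{eqn:parity}
\gb{r}{m}^{-1}+\gb{n+1-r}{m}^{-1}\leq\Bigl(1+\frac1Q\Bigr)\frac{1}{\kappa_m}.
\end{equation}
There are two cases.
\begin{enumerate}
\item[(i)] $n$ is even. Then $n+1-r=r+1$ and $\kappa_m=\gb{r}{m}$. So \eqref{eqn:parity} follows from \eqref{eqn:ratio2} with $t=r+1$.
\item[(ii)] $n$ is odd. Then $n+1-r=r$, and the left side of \eqref{eqn:parity} is $2/\gb{r}{m}$. By \eqref{eqn:ratio2} with $t=r$,
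\[
2\kappa_m=\gb{r}{m}+\gb{r-1}{m}\leq\Bigl(1+\frac1Q\Bigr)\gb{r}{m},
\]
which is \eqref{eqn:parity}.
\end{enumerate}
Since $Q\geq2$, we have $(1+4/Q)(1+1/Q)\leq1+7/Q$, and (b) follows. Taking $m=m_0$ gives the last inequality of \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
Write $m=m_0$ and $\gamma_k=\prod_{i=1}^k(1-q^{-i})$, where $k=\infty$ is allowed. By \eqref{eqn:gauss},
\[
\gb{r}{m}=q^{m(r-m)}\,\frac{\gamma_r}{\gamma_m\,\gamma_{r-m}},
\]
and $m(r-m)=\lfloor r^2/4\rfloor$. For $k\geq m$ we have
\[
1\geq\frac{\gamma_\infty}{\gamma_k}\geq1-\sum_{i>m}q^{-i}\geq1-q^{-m}.
\]
Hence $\gb{r}{m}^{-1}=(1+O(q^{-m}))\,\gamma_\infty\,q^{-\lfloor r^2/4\rfloor}$. By \eqref{eqn:ratio2}, $\kappa_m^{-1}=(1+O(q^{-m}))\,c_n\gb{r}{m}^{-1}$. Now apply \eqref{eqn:main}.
\end{proof}

\begin{rem}
Almost every flat gives a nearly extremal antichain. Let $m=m_0$, and let $\Lambda$ be a uniformly random flat of codimension $r$. The proof shows that $\kappa_mw(\cF_\Lambda)-1$ is nonnegative and has mean at most $7/Q$. By Markov's inequality, it exceeds $Q^{-1/2}$ with probability at most $7Q^{-1/2}$.
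\end{rem}

\subsection{The structure of nearly extremal families}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $X$ be a uniformly random middle subspace. By Lemmas~\ref{lem:count} and~\ref{lem:kappa}(1),
\[
\mathbb E\,N_\cF(X)\leq\kappa_{m_0}w(\cF)\leq1+\delta .
\]
As $N_\cF(X)\geq1$ for all $X$, the event $N_\cF(X)\geq2$ has probability at most $\delta$. This proves (a).

Let $w'$ be the total weight of the members described in (b). By \eqref{eqn:dom} and Lemma~\ref{lem:kappa},
\[
1\leq\kappa_{m_0}\bigl(w(\cF)-\tfrac14w'\bigr)\leq1+\delta-\tfrac14\kappa_{m_0}w' ,
\]
which proves (b). The last statement of the theorem follows from \eqref{eqn:main}.
\end{proof}

\end{document}
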